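\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fN}{\mathfrak{N}}
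\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\title[Incomplete norm forms]{Weak Campana points and powerful values of incomplete norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove an asymptotic formula for weak Campana points of bounded height on orbifolds defined by incomplete norm forms. For a Galois extension of degree $d$, it counts the $m$-full values of the norm on any linear subspace of codimension $r\le d/C(m)$, outside an explicit exceptional set which is empty when $m$ and $d$ are coprime. For $r=0$ it holds for every extension and every $m$, and it contains a theorem of Streeter. For $r\ge1$ the orbifolds are not toric, and we use the circle method.
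\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Campana points and weak Campana points are rational points which meet a boundary divisor with large multiplicity whenever they meet it at all. On projective space with an irreducible boundary, the weak Campana points are those at which a given form takes an \emph{$m$-full} value, meaning that every prime factor occurs with exponent at least $m$. Manin-type conjectures were proposed for Campana points by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA}, and for a wider class including weak Campana points by Moerman \cite{Moe1}.

Streeter \cite[Thm.~1.1]{Str} counted weak Campana points when the form is the norm form of a Galois extension of degree $d$, assuming that $d$ is prime or coprime to $m$. Since then, Shute and Streeter \cite{SS} have counted geometric Campana and Darmon points on toric varieties, and Moerman \cite{Moe2} has counted weak Campana points on split toric varieties over $\Q$. In all of these results the complement of the boundary is a torus. Campana points for a boundary with one more hyperplane, all components being defined over $\Q$, were counted with the circle method by Van Valckenborgh \cite{VV} and by Browning and Yamagishi \cite{BY}. There each linear form is required to be powerful separately, so the problem is diagonal.

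In this paper we restrict the norm form to a linear subspace of codimension $r$. The result is an \emph{incomplete norm form}, of degree $d$ in $d-r$ variables. Prime values of such forms were studied by Maynard \cite{May}. For $r\ge1$ the complement of the boundary is no longer a torus, and the problem is not diagonal. We obtain an asymptotic for the powerful values, with $r$ allowed to be a positive proportion of $d$. We know of no earlier asymptotic of this kind with $r\geq 1$.

\subsection{Results}

Let $L/K$ be an extension of number fields of degree $d\ge2$, with Galois closure $E$ and $G=\Gal(E/K)$, and let $m\ge2$. Let $\om=\{\omega_0,\dots,\omega_{d-r-1}\}$ be a basis of a $K$-subspace $V\subset L$ of codimension $r$. We identify $\PP(V)$ with $\PP_K^{d-r-1}$ and put
\[
N_{\om}(x)=N_{L/K}\Big(\sum_i x_i\omega_i\Big),\qquad \Delta_m^{\om}=\Big(1-\frac1m\Big)Z(N_{\om}).
\]
Call a field $F$ with $K\subset F\subset L$ \emph{large} if $[L:F]$ divides $m$. The exceptional set is
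\[
\cZ=\{[x]\in\PP(V)(K): xF+V\ne L\text{ for some large field }F\}.
\]
Let $b=b(L/K,m)$ be the number of $G$-orbits of multisets which consist of $m$ $K$-embeddings $L\to E$ and omit at least one embedding.

\begin{theorem}\label{main}
For all integers $m\ge2$ and $e\ge1$ there is a constant $C(m,e)$ with the following property. Suppose that $[E:L]=e$ and
\[
d\ge C(m,e)\,r.
\]
Let $H$ be the height attached to any adelic metric on $\OO(1)$, and let $S$ be any finite set of places of $K$ containing the archimedean ones. Let $N(B)$ be the number of weak Campana $\OO_{K,S}$-points of $(\PP^{d-r-1}_K,\Delta_m^{\om})$ which lie outside $\cZ$ and have height at most $B$. Then, as $B\to\infty$,
\[
N(B)=\big(c(\om,m,S,H)+o(1)\big)B^{\frac dm-r}(\log B)^{b-1}.
\]
The constant is given by \eqref{const}. It is positive if and only if the orbifold has a weak Campana $\OO_{K,S}$-point. The set $\cZ$ is not Zariski dense, and it is empty if $r=0$ or $\gcd(d,m)=1$.
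\end{theorem}

\begin{note}
If the ratios $\omega_i/\omega_0$ are integral outside $S$, then $[1:0:\dots:0]$ is a weak Campana point, so the constant is positive.
\end{note}

\begin{remark}
For $r=0$ the hypothesis on $d$ is empty. If $L/K$ is Galois and $d$ is prime or coprime to $m$, then $G$ acts freely on the multisets above, so
\[
b=\frac1d\left(\binom{d+m-1}{d-1}-\binom{m-1}{d-1}\right).
\]
Since $H^d$ is then an anticanonical height, we recover \cite[Thm.~1.1]{Str}.
\end{remark}

Taking $K=\Q$ and $e=1$ gives the following concrete statement.

\begin{corollary}
Let $L/\Q$ be Galois of degree $d\geq 2$ coprime to $m$, and suppose that $d\ge C(m,1)r$. Let $1,\omega_1,\dots,\omega_{d-r-1}\in\OO_L$ be linearly independent. Then there is $c>0$ such that
\[
\#\{x\in\Z^{d-r}_{\mathrm{prim}}:\max|x_i|\le B,\ N_{\om}(x)\text{ is $m$-full}\}\sim cB^{\frac dm-r}(\log B)^{b-1}.
\]
\end{corollary}

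\begin{remark}
In Section \ref{sec:comp} we show that removing $\cZ$ is necessary in general. We also show that the theorem is false with any $C(m,1)<m(m+1)$, so the linear range of $r$ is best possible up to the constant. Our $C(m,e)$ is computable but very large. We do not reach the whole log Fano range $d>mr$, where a larger exceptional set would be needed.
\end{remark}

\subsection*{Conventions}
\subsubsection*{Number theory}
Throughout, $M=me$ and $n=[E:\Q]$. For a number field $F$ we put $n_F=[F:\Q]$ and $F_\infty=F\otimes\R$. Thus a large field has $n_F\ge n/M$. For $\xi\in F_\infty$ let $|\xi|=\max_\sigma|\sigma\xi|$, the maximum being over all complex embeddings. Let $\|\xi\|$ be the distance from $\xi$ to the inverse different $\OO_F^\vee$. We write $\be(t)=\exp(2\pi it)$, $\be_F=\be\circ\Tr_{F/\Q}$ and $\T=\R/\Z$. The absolute norm of an ideal is denoted by $\fN$. The same notation applies to finite products of number fields.

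We use the following standard facts freely. A non-zero ideal $\fb$ has $\ll X^{n_F}/\fN\fb$ non-zero elements with $|y|\le X$, and it has an element whose conjugates all have modulus $\asymp(\fN\fb)^{1/n_F}$. If $\fN\fb\le X$, then $\ll X^\eps$ ideals of norm at most $X$ are composed of primes dividing $\fb$. For every $X\ge1$ there is a prime $p>M^2$ with $p\asymp X$ which is totally split in $E$. We call such primes \emph{split}.

\subsubsection*{Probability}
For a random element $u$ of $\OO_F$, put $\widehat u(\xi)=\bE\,\be_F(\xi u)$. Let $u^{[s]}=\sum_{i=1}^s(u_i-u_i')$, where the $u_i,u_i'$ are independent copies of $u$. With the probability measure on $F_\infty/\OO_F^\vee$ we have
\[
\bP(u^{[s]}=x)\le\bP(u^{[s]}=0)=\int|\widehat u|^{2s},
\]
and the right-hand side is non-increasing in $s$. A \emph{mixture} is a convex combination.

\subsubsection*{Constants}
Implied constants may depend on the fields, on $m$, $\om$ and $\eps$, and on the weights and the number of factors in Definition \ref{def:prod}. They never depend on the scales there. In contrast, a quantity called an \emph{exponent} is positive and depends only on $M$ and on previously named exponents. In particular, \emph{exponents do not depend on $n$}.

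\section{Background}

\subsection{Weak Campana points and heights}
We use the model $\PP^{d-r-1}_{\OO_{K,S}}$ with the Zariski closure of $Z(N_{\om})$. For $v\notin S$, scale $N_{\om}$ and the coordinate vector $x$ so that both are primitive over $\OO_v$. The point $[x]$ is \emph{weak Campana at $v$} if $v(N_{\om}(x))$ is $0$ or at least $m$. It is a \emph{weak Campana $\OO_{K,S}$-point} if this holds for all $v\notin S$; compare \cite[\S2.1]{Str}.

The height is $H([x])=\prod_vH_v(x)$. Each $H_v$ is continuous and positive on $V_v\setminus\{0\}$, where $V_v=V\otimes_K K_v$, and $H_v(tx)=|t|_vH_v(x)$ for the normalised absolute value. For almost all $v$ we have $H_v(x)=\max|x_i|_v$.

Let $V^\perp$ be the orthogonal complement of $V$ for the trace form. For $x\ne0$,
\begin{equation}\label{degenerate}
xF+V\ne L\iff \Tr_{L/F}(x\beta)=0\text{ for some }\beta\in V^\perp\setminus\{0\}.
\end{equation}

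\begin{lemma}\label{lem:Z}
If $d\ge2mr$, then some non-zero form on $V$ vanishes on $\cZ$. If $r=0$ or $\gcd(d,m)=1$, then $\cZ$ is empty.
\end{lemma}
\begin{proof}
In the second statement, either $V=L$ or $L$ is the only large field. For the first, \eqref{degenerate} gives $x=\beta^{-1}z$ with $\beta\in V^\perp$ and $z\in\ker\Tr_{L/F}$. Hence $x$ lies on a $K$-variety of dimension at most $(r-1)+d-d/m<d-r$.
\end{proof}

\subsection{Types}
The orbits below also index the $L$-functions in Streeter's regularisation \cite[\S5.3]{Str}. We use them to parametrise points.

Consider the functions $I:G\to\Z_{\ge0}$ which are left-invariant under $\Gal(E/L)$ and satisfy $\sum_gI(g)=M$ and $\min I=0$. Through $g\mapsto g^{-1}|_L$ they correspond to the multisets defining $b$. Choose representatives $I_1,\dots,I_b$ for the orbits under right translation, and call the indices $j$ \emph{types}. Let $G_j$ be the stabiliser of $I_j$ under right translation, and put $F_j=E^{G_j}$ and $n_j=n_{F_j}$. Let $L_j$ be the fixed field of the stabiliser of $I_j$ under left translation. Both stabilisers have order dividing $M$, so $L_j$ is large. Define
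\[
\lambda_j:F_j\to L_j,\qquad \lambda_j(y)=\prod_{g\in G/G_j}g(y)^{I_j(g)}.
\]
This map is multiplicative and homogeneous of degree $k_j=M/|G_j|$, and the same formula defines it on ideals. We have
\begin{equation}\label{normid}
N_{E/K}(\lambda_j(y))=N_{F_j/K}(y)^M,\qquad n_j=k_jn_L/m.
\end{equation}
We take $I_1$ to be $m$ times the indicator function of $\Gal(E/L)$. Then $F_1=L_1=L$ and $\lambda_1(y)=y^m$.

\begin{lemma}\label{lem:ideals}
Let $\fp$ be a prime of $K$ unramified in $E$. Then $(j,\mathfrak q)\mapsto\lambda_j(\mathfrak q)$ is a bijection from the pairs in which $\mathfrak q$ is a prime of $F_j$ with $N_{F_j/K}\mathfrak q=\fp$ to the integral ideals $\mathfrak a$ of $L$ with $N_{L/K}\mathfrak a=\fp^m$ and $\fp\nmid\mathfrak a$.
\end{lemma}
\begin{proof}
Fix a prime $\mathfrak P\mid\fp$ of $E$, with decomposition group $G_{\mathfrak P}$. Sending $\mathfrak a$ to the function $g\mapsto v_{g\mathfrak P}(\mathfrak a)$ identifies these ideals with the functions $I$ above which are right-invariant under $G_{\mathfrak P}$. Each such function is $g\mapsto I_j(gt^{-1})$ for a unique $j$ and a unique coset $G_jt$ fixed by $G_{\mathfrak P}$. These cosets correspond to the primes $\mathfrak q=t\mathfrak P\cap F_j$ of degree one over $\fp$. The function attached to $\mathfrak q\OO_E$ is the indicator of $G_jt$, so the function attached to $\lambda_j(\mathfrak q)$ is $g\mapsto I_j(gt^{-1})$.
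\end{proof}

\subsection{Random products}
From now until the end of Section \ref{sec:circle}, $F$ denotes a large field.

\begin{mydef}\label{def:prod}
A \emph{variable} of type $j$ and \emph{scale} $Y\ge1$ is a random $y\in\OO_{F_j}$ whose law is proportional to a weight $\phi_\infty(y/Y)\phi_f(y)$ of total mass $\gg Y^{n_j}$. Here $\phi_\infty\ge0$ is smooth with compact support in $F_{j,\infty}^*$, and $\phi_f\ge0$ is periodic. The variable is \emph{standard} if $\phi_f=1$ and $\phi_\infty$ is a fixed function which is at least $1$ where all conjugates have modulus in $[\frac12,2]$.

We call $\lambda_j(y)$ a \emph{factor} of \emph{size} $Y^{k_j}$. A \emph{product in $F$} is a product $u$ of finitely many independent factors whose types satisfy $L_j\subset F$. Its size $U$ is the product of their sizes, so every conjugate of $u$ has modulus $\asymp U$.

For a large field $F'\subsetneq F$, the \emph{part of $u$ outside $F'$} is the product of the factors with $L_j\not\subset F'$. The \emph{spread} of $u$ is the minimum of $U$ and the sizes of all these parts.
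\end{mydef}

\begin{lemma}\label{lem:gcd}
Let $u$ be a product in $F$ and let $q\in\OO_F\setminus\{0\}$. Then for $X\ge1$,
\[
\bP\big(\fN(q,u)\ge X\big)\ll|q|^\eps X^{-1/M}.
\]
\end{lemma}
\begin{proof}
Write $u=\prod_i\lambda_{j_i}(y_i)$, and put $N=\fN(q)$ and $\fb_i=(y_i,N)$. Then $\prod_i\lambda_{j_i}(\fb_i)\subset(q,u)\OO_E$. By \eqref{normid}, the event implies $\prod_i\fN\fb_i\ge X^{1/M}$. There are $\ll|q|^\eps$ possible tuples $(\fb_i)$, and each has probability $\ll\prod_i(\fN\fb_i)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:core}
Put $A_0=2^{M+3}$ and let $P>1$. A product in $F$ with spread at least $P^2$ and factors of size at most $P$ has a subproduct of size at most $P^{A_0}$ and spread at least $P$.
\end{lemma}
\begin{proof}
Start with any subproduct of size in $[P^2,P^3]$. If its part outside $F'$ has size less than $P$, then the factors with $L_j\subset F'$ carry more than half of its logarithmic size. Each $L_j$ lies in at most $2^M$ subfields of $E$, so there are at most $2^{M+1}$ such fields $F'$. For each of them, add factors outside $F'$ until that part has size at least $P$. Each such step multiplies the size by at most $P^2$.
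\end{proof}

\subsection{Rational approximation}
For $\xi\in F_\infty$ and $U\ge1$, put
\[
Q_F(\xi,U)=\min_{q\in\OO_F\setminus\{0\}}\max\big(|q|,U\|q\xi\|\big).
\]
Then $1\le Q_F(\xi,U)\ll U$. For $t\ge1$ and $\ell\in\OO_F\setminus\{0\}$, the definition gives
\begin{equation}\label{Qprop}
\begin{gathered}
Q_F(\xi,U)\le Q_F(\xi,tU)\le tQ_F(\xi,U),\\
|\ell|^{-1}Q_F(\xi,U)\le Q_F(\ell\xi,U)\le|\ell|Q_F(\xi,U),\\
Q_F(\xi',U)\le(1+U|\xi-\xi'|)Q_F(\xi,U).
\end{gathered}
\end{equation}

\section{Mean values}

\subsection{Strategy}
By Lemma \ref{lem:ideals}, a weak Campana point is represented by an element $\gamma\lambda_1(y_1)\cdots\lambda_b(y_b)$, with $\gamma$ in a sparse set. Membership of $V$ amounts to $rn_K$ linear equations over $\Q$. To allow $r$ to be proportional to $d$, we need a bound $\widehat u(\xi)\ll Q_F(\xi,U)^{-\delta n}$ with $\delta$ independent of $n$. The difficulty is that $b$ grows with $d$, so every single factor may be very short.

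We first show that sums of boundedly many copies of a long product are well distributed to any small modulus. Such statements go back to Bourgain, Glibichuk and Konyagin \cite{BGK}, although our proof uses no sum-product theorem. An iteration in the style of Karatsuba and of Vaughan \cite{Vau} then gives a mean value estimate. Section \ref{sec:exp} converts it into a pointwise bound by Vinogradov's bilinear method (see \cite[\S8.5]{IK}). Section \ref{sec:circle} treats products which nearly lie in a subfield.

\subsection{Differencing}
In this subsection $j_1,\dots,j_l$ are types with $1\le l\le M$, and $F$ is the compositum of the $L_{j_i}$. Put $\cA=\prod_iF_{j_i}$ and $\lambda(y)=\prod_i\lambda_{j_i}(y_i)$. The map $\lambda:\cA\to F$ has degree $k\le M^2$. Its polarisation
\[
\Lambda(h_1,\dots,h_k)=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\lambda\Big(\sum_{i\in J}h_i\Big)
\]
is $\Z$-multilinear. It satisfies $\Lambda(h,\dots,h)=k!\lambda(h)$ and $\Lambda(zh_1,\dots,zh_k)=\lambda(z)\Lambda(h_1,\dots,h_k)$.

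For a split prime $p$, choose a system $\mathcal R$ of representatives for $\OO_\cA/p$ with $|a|\ll p$ for all $a\in\mathcal R$. Let $h_1,\dots,h_k$ be independent, each the difference of two independent uniform elements of $\mathcal R$. Put $\ell_p=\Lambda(h_1,\dots,h_k)$. Averaging first over $h_k$ shows that $\widehat{\ell_p}\ge0$.

\begin{lemma}\label{lem:modp}
A sum of $M^6$ independent copies of $\ell_p$ lies in any given class of $\OO_F/p$ with probability $\ll p^{-n_F}$.
\end{lemma}
\begin{proof}
The group $G$ acts freely on the ring homomorphisms $\sigma:\OO_E\to\mathbb F_p$. The coordinates of $\OO_{F_j}/p\cong\mathbb F_p^{n_j}$ are indexed by the orbits $\sigma G_j$, and $\sigma\lambda_j$ is a monomial in them. The monomials $\sigma\lambda_j$ and $\sigma'\lambda_j$ coincide exactly when $\sigma'\in\sigma\Gal(E/L_j)$. Hence the $n_F$ coordinates $\lambda_\tau$ of $\lambda$ modulo $p$ are distinct monomials of degree $k$. Each indeterminate occurs in at most $M$ of them.

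Consider a phase $\sum_\tau\theta_\tau\Lambda_\tau$ over $\mathbb F_p$ with exactly $N$ non-zero coefficients. Say that $\tau$ and $\tau'$ conflict if some $\lambda_{\tau''}$ shares an indeterminate with each of $\lambda_\tau$ and $\lambda_{\tau'}$. Each index conflicts with at most $(kM)^2\le M^6$ indices, itself included. So we may select at least $N/M^6$ indices with $\theta_\tau\ne0$, no two of which conflict.

In each $h_i$, fix the coordinates which occur in no selected monomial. The phase becomes a sum of polynomials in disjoint sets of indeterminates, one for each selected index. Each is affine in $h_k$. Its part of degree $k$ is multilinear, and is non-zero because the monomials are distinct and $p>k$. The average over $h_k$ therefore vanishes unless a certain non-zero polynomial of degree $k-1$ in $h_1,\dots,h_{k-1}$ vanishes, which has probability at most $k/p$.

Thus the Fourier coefficient of $\ell_p$ at $\theta$ is at most $(k/p)^{N/M^6}$. The sum over $\theta$ of the $M^6$-th powers is at most $(1+k)^{n_F}$, and Fourier inversion finishes the proof.
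\end{proof}

\begin{lemma}\label{lem:box}
Let $k\ge2$ and $u=\lambda(y)$, where all the variables have scale $Y$. If $z_1,\dots,z_k\in\OO_\cA$ satisfy $|z_i|\ll Y/p$, then
\[
|\widehat u(\xi)|^{2^k}\ll\bE\,\be_F\big(\xi\Lambda(z_1h_1,\dots,z_kh_k)\big).
\]
\end{lemma}
\begin{proof}
This is Weyl differencing. In the sum defining $\widehat u$, replace $y$ by $y+\sum z_ia_i$ and average over $a_1,\dots,a_k\in\mathcal R$. Only $|y|\ll Y$ contribute. By Fourier inversion, the weight is an integral of additive characters against a measure of total variation $O(1)$. Hence, for some $y$ and some real linear form $\theta$,
\[
|\widehat u(\xi)|\ll\Big|\bE_{a_1,\dots,a_k}\,\be_F\Big(\xi\lambda\big(y+\textstyle\sum z_ia_i\big)\Big)\,\be\big(\theta(\textstyle\sum z_ia_i)\big)\Big|.
\]
Apply the Cauchy--Schwarz inequality once for each $a_i$. The resulting $k$-fold difference removes the linear phase and turns $\lambda$ into $\Lambda$.
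\end{proof}

\begin{lemma}\label{lem:waring}
For every exponent $\eta$ there is an integer exponent $s$ such that, if $u=\lambda(y)$ and all the variables have scale $Y$, then $\int|\widehat u|^{2s}\ll Y^{\eta n-kn_F}$.
\end{lemma}
\begin{proof}
If $k=1$, then $\lambda$ is a field isomorphism and Parseval's identity suffices. Otherwise put $t=\lceil M^2/\eta\rceil$ and take a split prime $p\asymp Y^{1/(t+1)}$. Choosing the $z_i$ among $1,p,\dots,p^t$ in Lemma \ref{lem:box} gives $|\widehat u(\xi)|^{2^k}\ll\widehat{\ell_p}(p^a\xi)$ for $0\le a<kt$. Hence
\[
\int|\widehat u|^{2^kM^6kt}\ll\int\prod_{a<kt}\widehat{\ell_p}(p^a\xi)^{M^6}d\xi=\bP\Big(\sum_{a<kt}p^ax_a=0\Big),
\]
where the $x_a$ are independent sums as in Lemma \ref{lem:modp}. The equation determines each $x_a$ modulo $p$ from its predecessors. So the probability is $\ll p^{-ktn_F}\ll Y^{\eta n-kn_F}$.
\end{proof}

The next lemma lets us cut a long factor into short ones. Here $F$ is again any large field.

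\begin{lemma}\label{lem:split}
Let $u=\lambda_j(y)u'$ be a product in $F$, where $y$ has scale $Y$, and let $p$ be a split prime. Let $\tilde u=\lambda_j(z_1)\cdots\lambda_j(z_t)u'$, where the $z_i$ are independent standard variables whose scales have product $Y/p^3$. For each $\xi$ there is $\ell\in\OO_F$ with $0<|\ell|\ll p^M$ and
\[
|\widehat u(\xi)|^{2^M}\ll p^{-n/M^7}+|\widehat{\tilde u}(\ell\xi)|.
\]
\end{lemma}
\begin{proof}
Use the preceding notation with $l=1$ and the field $L_j$. Fix values of $u'$ and $z=z_1\cdots z_t$, and put $\zeta=\Tr_{F/L_j}(\xi u')$. We claim that, for a fixed integer $N\ge1$,
\[
|\bE_y\,\be_{L_j}(\zeta\lambda_j(y))|^{2^M}\ll p^{-n}+\widehat{\ell_p}(N\zeta\lambda_j(z)).
\]
For $k_j\ge2$ this is Lemma \ref{lem:box}, with $N=1$ and every multiplier equal to $z$. For $k_j=1$ let $N$ be a period of $\phi_f$. By Poisson summation, the left-hand side is $\ll p^{-n}$ unless $\|N\zeta\|\le p/Y$. In that case the last term is $1+O(1/p)$. This proves the claim.

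Averaging over $u'$ and $z$ gives $|\widehat u(\xi)|^{2^M}\ll p^{-n}+\bE\,\widehat{\tilde u}(N\ell_p\xi)$. Finally, Lemma \ref{lem:modp} gives $\bP(\ell_p=0)^{M^6}\ll p^{-n/M}$.
\end{proof}

\subsection{Distribution to a small modulus}

\begin{proposition}\label{prop:modw}
For every exponent $\eta$ there are integer exponents $s,T$ with the following property. Let $W\ge1$, and let $w\in\OO_F$ satisfy $0<|w|\ll W$. Let $u$ be a product in $F$ with spread at least $W^T$ and factors of size at most $W$. Then
\[
\bP\big(w\mid u^{[s]}\big)\ll W^{\eta n}/\fN(w).
\]
\end{proposition}
\begin{proof}
We may assume that $W$ is large. Let $s_1$ be given by Lemma \ref{lem:waring} for $\eta/(2M+2)$, and put
\[
\delta=\frac{\eta}{8Ms_1},\qquad \Delta=W^{\delta n},\qquad t=\lceil3/\delta\rceil,\qquad T=tM(M+1)^2.
\]

\emph{Step 1: unit parts.} Let $\Gamma=(\OO_F/w)^*$. For each type with $L_j\subset F$, put $w_j=\prod_{I_j(g)>0}g^{-1}(w)$. Then $w_j\in\OO_{F_j}$ and $|w_j|\ll W^M$, and $\lambda_j$ induces a multiplicative map $\OO_{F_j}/w_j\to\OO_F/w$. Let $\Gamma_j\subset\Gamma$ be the image of the unit group, and let $\mu_j$ be the uniform probability measure on $\Gamma_j$.

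For each prime $\mathfrak q\mid w_j$, choose $\varpi_{\mathfrak q}\in\OO_{F_j}$ with valuation $1$ at $\mathfrak q$ and $0$ at the other primes dividing $w_j$. Write $y=\varpi(y)\bar y$ with $\varpi(y)=\prod\varpi_{\mathfrak q}^{v_{\mathfrak q}(y)}$. Then $y\mapsto\bar y\in(\OO_{F_j}/w_j)^*$ is multiplicative, and $\varpi(y)$ takes $\ll W^\eps$ values for $|y|\le W^{O(1)}$. Applying this to all the variables gives
\[
u\equiv\varpi\bar u\pmod w,
\]
where $\varpi$ takes $\ll W^\eps$ values. The \emph{unit part} $\bar u\in\Gamma$ is the product of the independent elements $\lambda_j(\bar y)$.

\emph{Step 2: one block.} A \emph{block} is a subproduct of size between $W^{M(M+2)}$ and $W^{(M+1)^2}$. Let $\rho$ be the law of the unit part of a block, and let $J$ contain the types occurring in it. We claim that every $f:\Gamma\to\R_{\ge0}$ satisfies
\begin{equation}\label{block}
\|\rho*f\|_2^2\ll W^\eps\sum_{j\in J}\|\mu_j*f\|_2^2.
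\end{equation}
Convolution is in $\Gamma$, and norms are taken for counting measure.

The scales $Y_i$ in the block have product at least $W^{M+2}$. If the block has $N$ factors, disregard those with $Y_i\le W^{1/N}$. For the others, choose integers $t_i=O(1)$ with $W^M\le Y_i^{t_i}\le W^{M+1}$. Their scales have product at least $W^{M+1}$, so $\sum1/t_i\ge1$.

Consider a product of $t_i$ independent copies of the $i$th variable, of type $j$. By the divisor bound it takes each value with probability $\ll W^\eps Y_i^{-t_in_j}$. Since $Y_i^{t_i}\gg|w_j|$, it lies in each class modulo $w_j$ with probability $\ll W^\eps/\fN(w_j)$. Summing over the possible values of $\varpi$, the same holds for its unit part. So the law $\rho_i$ of $\lambda_j(\bar y_i)$ satisfies $\rho_i^{*t_i}\ll W^\eps\mu_j$ pointwise.

For every character $\chi$ of $\Gamma$ we have $|\widehat\rho(\chi)|\le\max_i|\widehat{\rho_i}(\chi)|^{t_i}$, because $\sum1/t_i\ge1$. By Parseval, $\|\rho*f\|_2^2\le\sum_i\|\rho_i^{*t_i}*f\|_2^2$. As $f\ge0$, this gives \eqref{block}.

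\emph{Step 3: $t$ blocks.} Take $t$ disjoint blocks, with laws $\rho^{(1)},\dots,\rho^{(t)}$ and set of types $J$. We claim that $\rho^{(1)}*\dots*\rho^{(t)}$ is pointwise $\ll\Delta$ times a mixture of uniform measures on cosets of the groups $\Gamma_j$, $j\in J$.

Let $f_0$ be the point mass at $1$. Given $f_{i-1}$, let $f''_{i-1}$ be its restriction to the set where $f_{i-1}>\Delta\,\mu_j*f_{i-1}$ for all $j\in J$. Put $f'_{i-1}=f_{i-1}-f''_{i-1}$ and $f_i=\rho^{(i)}*f''_{i-1}$. Then
\[
f'_{i-1}\le\Delta\sum_{j\in J}\mu_j*f_{i-1},\qquad
\|\mu_j*f''_{i-1}\|_2^2=\langle\mu_j*f''_{i-1},f''_{i-1}\rangle\le\Delta^{-1}\|f_{i-1}\|_2^2.
\]
By \eqref{block}, $\|f_t\|_2^2\ll W^\eps\Delta^{-t}$. Hence $f_t\ll W^{-n}\ll|\Gamma|^{-1}$ pointwise. The full convolution is $f_t+\sum_i\rho^{(t)}*\dots*\rho^{(i)}*f'_{i-1}$, and each term has a bound of the claimed form.

\emph{Step 4: generating $F$.} Apply Step 3 to any $t$ disjoint blocks. Consider a member of the resulting mixture, supported on a coset of $\Gamma_{j_1}$. If $L_{j_1}\ne F$, apply Step 3 to $t$ blocks made of unused factors outside $L_{j_1}$. Continue in each branch, always using factors outside the compositum of the fields obtained so far. The compositum increases strictly, so it reaches $F$ in at most $M$ rounds. The choice of $T$ ensures that enough factors remain at each round.

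It follows that the law of $\bar u$ is $\ll\Delta^M$ times a mixture of uniform measures on cosets of groups $\Gamma_{j_1}\cdots\Gamma_{j_l}$, where $l\le M$ and $L_{j_1}\cdots L_{j_l}=F$.

\emph{Step 5: conclusion.} For such types let $x=\lambda_{j_1}(y_1)\cdots\lambda_{j_l}(y_l)$, with standard variables of scale $W^{M+1}$. A variable of type $j$ and of this scale lies in each class modulo $w_j$ with probability $\gg1/\fN(w_j)$, and a proportion $\gg W^{-\eps}$ of the classes are units. So the uniform measure on $\Gamma_{j_1}\cdots\Gamma_{j_l}$ is $\ll W^\eps$ times the law of $x$ modulo $w$. By Lemma \ref{lem:waring}, $x^{[s_1]}$ lies in each class modulo $w$ with probability $\ll W^{\eta n/2}/\fN(w)$.

Write the law of $u$ modulo $w$ as $\nu'+\nu''$, where $\nu''$ comes from the event $\fN(u,w)>\Delta$. By Lemma \ref{lem:gcd}, $\nu''$ has mass $\ll W^\eps\Delta^{-1/M}$. By Steps 1 and 4, $\nu'$ is $\ll W^\eps\Delta^M$ times a mixture of laws of elements $cx$, with $c$ constant and $\fN(c,w)\le\Delta$. The condition $w\mid cx^{[s_1]}$ confines $x^{[s_1]}$ to at most $\Delta$ classes.

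We now take additive Fourier transforms on $\OO_F/w$. The norm $\|\widehat\nu\|_{2s_1}$ is monotone on non-negative measures $\nu$, since its $2s_1$-th power counts solutions of an equation. Therefore
\[
\sum|\widehat{\nu'}|^{2s_1}\ll W^\eps\Delta^{2Ms_1+1}W^{\eta n/2}\ll W^{\eta n}.
\]
For an integer $s\ge\max(s_1,M/\delta)$ we conclude that
\[
\fN(w)\,\bP\big(w\mid u^{[s]}\big)=\sum|\widehat{\nu'}+\widehat{\nu''}|^{2s}\ll W^{\eta n}+W^{n+\eps}\Delta^{-2s/M}\ll W^{\eta n}.\qedhere
\]
\end{proof}

\subsection{The mean value estimate}

\begin{proposition}\label{prop:energy}
For every exponent $\eta$ there are exponents $s\in\Z$ and $\kappa$ with the following property. If $u$ is a product in $F$ of size $U\le X$, with spread at least $X^\eta$ and factors of size at most $X^\kappa$, then
\[
\int|\widehat u|^{2s}\ll X^{\eta n}U^{-n_F}.
\]
\end{proposition}
\begin{proof}
Let $s_1,T$ be given by Proposition \ref{prop:modw} for $\eta/4$. Put $P=X^{\eta/(4A_0)}$ and $W=P^{1/T}$, and define $\kappa$ by $X^\kappa=W^{1/2}$. Lemma \ref{lem:core} gives a subproduct $u_0$ of size at most $X^{\eta/4}$ and spread at least $W^T$. Group the other factors into subproducts $w_1,\dots,w_t$ with sizes $W_i\in[W^{1/2},W]$, and absorb what is left into $u_0$. Then $t\le1/\kappa$, and $u_0$ has size at most $X^{\eta/2}$.

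Put $u_i=w_iu_{i-1}$ and $J_i=\int|\widehat{u_i}|^{2is_1}$, so that $J_0=1$. By Jensen's inequality and Proposition \ref{prop:modw},
\begin{align*}
J_i&\le\max_w\int|\widehat{u_i}(\xi)|^{2s_1}|\widehat{u_{i-1}}(w\xi)|^{2(i-1)s_1}d\xi\\
&\le\max_w\bP\big(w\mid u_i^{[s_1]}\big)J_{i-1}\ll W^{\eta n/4}W_i^{-n_F}J_{i-1},
\end{align*}
where $w$ runs over the values of $w_i$. The middle inequality holds because the integral is the probability that $u_i^{[s_1]}$ equals $w$ times an independent copy of $u_{i-1}^{[(i-1)s_1]}$. Since $W^t\le X^2$ and $\prod W_i\ge UX^{-\eta/2}$, we get $J_t\ll X^{\eta n}U^{-n_F}$. Take any integer $s\geq s_1/\kappa$.
\end{proof}

\section{Exponential sums}\label{sec:exp}

\begin{proposition}\label{prop:weyl}
For every exponent $\theta\le1$ there is an exponent $\delta$ with the following property. Let $u$ be a product in $F$ of size $U$, let $\xi\in F_\infty$, and put $Q=Q_F(\xi,U)$. If the spread of $u$ is at least $Q^\theta$, then
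\[
\widehat u(\xi)\ll Q^{-\delta n}.
\]
\end{proposition}
\begin{proof}
We may assume that $Q$ is large. Put $P=Q^{\theta/(2A_0)}$ and $X=Q^4$, and define $\eta$ by $X^{2\eta}=P^{1/(4M)}$. Let $s,\kappa$ be given by Proposition \ref{prop:energy}, with $\kappa$ decreased if necessary so that $X^\kappa\le P$.

\emph{Step 1: reduction to short factors.} Formally cut each factor of size greater than $X^\kappa$ into pieces of the same type, with sizes in $[X^{\kappa/2},X^\kappa]$. Regard every other factor as a single piece. Lemma \ref{lem:core} involves only types and sizes, so it applies to pieces. It gives a collection of size at most $Q^{\theta/2}$ and spread at least $P$. The remaining pieces have spread at least $Q^{\theta/2}\ge P^2$, so they contain a second such collection. Enlarge the second collection until its size is at least $Q^3$ or no pieces remain. Both collections have size at most $X$.

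At most $t=\lceil4/\kappa\rceil$ of the chosen pieces come from cut factors. Choose a split prime $p\asymp X^{\kappa/(16Mt)}$. Apply Lemma \ref{lem:split} in turn to each cut factor from which a piece was chosen. We replace it by one factor for each chosen piece, one of them shortened by $p^{3k_j}$, and by a single factor for all its unchosen pieces, if there are any. This gives a product $\tilde u=u_1u_2u_3$ of size $\tilde U=U_1U_2U_3$ and an element $\tilde\xi=\ell\xi$ with
\[
|\widehat u(\xi)|^{2^{Mt}}\ll p^{-n/M^7}+|\widehat{\tilde u}(\tilde\xi)|,\qquad |\ell|U/\tilde U\le P^{1/2}.
\]
Here $u_1$ and $u_2$ correspond to the two collections. Their spreads are at least $P^{1/2}\ge X^\eta$, so Proposition \ref{prop:energy} applies to both. Either $U_2\ge Q^2$ or $u_3=1$. By \eqref{Qprop}, the number $\tilde Q=Q_F(\tilde\xi,\tilde U)$ lies in $[Q^{9/10},Q^{11/10}]$.

\emph{Step 2: fixing $u_3$.} We claim that
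\begin{equation}\label{stay}
\bP\big(Q_F(u_3\tilde\xi,U_1U_2)<Q^{1/2}\big)\ll Q^{-n/(3M^2)}.
\end{equation}
This is clear if $u_3=1$, so let $U_2\ge Q^2$. Fix an equation $q\tilde\xi=a+\beta$ with $0<|q|\le\tilde Q$, $a\in\OO_F^\vee$ and $|\beta|\le\tilde Q/\tilde U$. On the event in \eqref{stay} we also have $q'u_3\tilde\xi=a'+\beta'$, with $0<|q'|<Q^{1/2}$ and $|\beta'|<Q^{1/2}/(U_1U_2)$. The element
\[
q'u_3a-qa'=q\beta'-q'u_3\beta
\]
of $\OO_F^\vee$ is $O(Q^{-2/5})$, so it is zero. Hence $q'\tilde\xi=a'/u_3+O(Q^{1/2}/\tilde U)$, and the ideal $(q,u_3)$ multiplies $a'/u_3=q'a/q$ into $\OO_F^\vee$. Multiplying $q'$ by a short non-zero element of this ideal gives $\tilde Q\ll\fN(q,u_3)^{1/n_F}Q^{1/2}$. Thus $\fN(q,u_3)\gg Q^{2n_F/5}$, and Lemma \ref{lem:gcd} gives \eqref{stay}.

\emph{Step 3: the bilinear estimate.} Suppose that $Q_F(\zeta,U_1U_2)\ge Q^{1/2}$. Two applications of H\"older's inequality give
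\[
|\widehat{u_1u_2}(\zeta)|^{4s^2}\le\bE\,\be_F\big(\zeta u_1^{[s]}u_2^{[s]}\big)=\bE\,\big|\widehat{u_2}\big(\zeta u_1^{[s]}\big)\big|^{2s}.
\]
By Proposition \ref{prop:energy}, we have $\bP(u_1^{[s]}=x)\ll X^{\eta n}U_1^{-n_F}\Psi(x/U_1)$ for a Schwartz function $\Psi\ge0$ with compactly supported Fourier transform. Insert this bound and apply Poisson summation in $x$. Then apply Proposition \ref{prop:energy} to $u_2$. We obtain
\[
|\widehat{u_1u_2}(\zeta)|^{4s^2}\ll X^{2\eta n}U_2^{-n_F}\,\#\{(q,a)\in\OO_F\times\OO_F^\vee:|q|\ll U_2,\ |q\zeta-a|\ll U_1^{-1}\}.
\]
Give this lattice the norm $\max(|q|/U_2,U_1|q\zeta-a|)$. It is an $\OO_F$-module of rank two. Multiplying vectors by an integral basis shows that its first $n_F$ successive minima are all $\asymp\mu_1$, and the others are all $\asymp\mu_2$, for some $\mu_1\le\mu_2$. Minkowski's second theorem gives $\mu_1\mu_2\asymp U_1/U_2$, and the hypothesis on $\zeta$ gives $\mu_1\gg\min(1,Q^{1/2}/U_2)$. The number of points is $\ll(1+\mu_1^{-n_F})(1+\mu_2^{-n_F})$. Therefore
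\[
|\widehat{u_1u_2}(\zeta)|^{4s^2}\ll X^{2\eta n}\big(U_2^{-n_F}+Q^{-n_F/2}+U_1^{-n_F}\big)\ll P^{-n/(4M)}.
\]
Taking $\zeta=u_3\tilde\xi$ and combining the three steps proves the proposition.
\end{proof}

\begin{corollary}\label{cor:subspace}
There is an exponent $\delta$ such that, for every product $u$ in $F$ of spread $D$ and every $\Q$-subspace $\mathcal V\subset F$ of codimension at least $n/M$, we have $\bP(u\in\mathcal V)\ll D^{-\delta n}$, uniformly in $\mathcal V$.
\end{corollary}
\begin{proof}
Put $N=\lfloor D^{1/2}\rfloor$, which we may assume is large. The image of $N^{-1}(\mathcal V^\perp\cap\OO_F^\vee)$ in $F_\infty/\OO_F^\vee$ is a group of order at least $N^{n/M}$, and $\bP(u\in\mathcal V)$ is at most the average of $\widehat u$ over it. Its elements satisfy $Q_F(\xi,U)\le N$, so Proposition \ref{prop:weyl} applies with $\theta=1$. This deals with all $\xi$ for which $Q_F(\xi,U)>N^{1/(4M)}$.

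For the other $\xi$, since $U\ge N^2$, we have $q\xi\in\OO_F^\vee$ for some $q$ with $0<|q|\le N^{1/(4M)}$. There are $\ll N^{n/(2M)}$ such classes $\xi$.
\end{proof}

\section{The circle method}\label{sec:circle}

In this section $R\ge1$, and $\psi:\Z^R\to\OO_F^\vee$ is an injective homomorphism, extended linearly to $\R^R$. Let $C\ge1$ satisfy $|\psi\alpha|\le C\max_i|\alpha_i|$. All estimates are uniform in $\psi$ and $C$.

\subsection{The measure of the major arcs}

\begin{lemma}\label{lem:measure}
For $Q,U\ge1$, the set $\{\alpha\in\T^R:Q_F(\psi\alpha,U)\le Q\}$ has measure $\ll(CQ^6/U)^R$. Any $(CU)^{-1}$-separated subset of it has $\ll(C^2Q^6)^R$ elements.
\end{lemma}
\begin{proof}
We may assume that $U/Q^2$ is large. Cover $\T^R$ by $O((CQ^2)^R)$ cubes whose side is a small constant times $(CQ^2)^{-1}$. Let $\alpha,\alpha'$ be points of the set in the same cube, with denominators $q,q'$, and put $\beta=\alpha-\alpha'$. Then $qq'\psi\beta$ is small and lies within $2Q^2/U$ of $\OO_F^\vee$, so $|qq'\psi\beta|\le2Q^2/U$. Since $\fN(qq')\ge1$, it follows that
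\begin{equation}\label{star}
\prod_{\sigma:F\to\mathbb C}(1+U|\sigma\psi\beta|)\le(3Q^2)^{n_F}.
\end{equation}

Choose a set $J$ of $R$ embeddings for which the linear forms $\sigma\psi$, $\sigma\in J$, have determinant $\Delta\ne0$. Let $g$ run over the Galois group of the normal closure of $F$ over $\Q$. The sets $gJ$ cover all embeddings equally often. Also $\prod_g|g\Delta|\gg1$, as $\Delta$ has bounded denominator. Replacing each form by its real or its imaginary part, so that the determinant remains $\gg|g\Delta|$, we find
\[
\int_{\R^R}\prod_{\sigma\in gJ}(1+U|\sigma\psi\beta|)^{-2}d\beta\ll U^{-R}|g\Delta|^{-1}.
\]
H\"older's inequality now gives $\int\prod_\sigma(1+U|\sigma\psi\beta|)^{-2R/n_F}d\beta\ll U^{-R}$. So the set \eqref{star} has measure $\ll Q^{4R}U^{-R}$, which proves the first claim.

By \eqref{Qprop}, the $(CU)^{-1}$-neighbourhood of our set lies in the corresponding set for $2Q$. This gives the second claim.
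\end{proof}

\subsection{Passing to a subfield}
Let $u$ be a product in $F$ of size $U$ and spread $D$, and let $F'\subsetneq F$ be large. Write $u=cu'$, where $c$ is the part outside $F'$, and suppose that $c$ has size at most $D^M$. Let $U'$ be the size of $u'$. Put $\psi_c=\Tr_{F/F'}(c\psi)$. This maps $\Z^R$ to $\OO_{F'}^\vee$ and has norm $\ll CD^M$.

Call a value of $c$ \emph{good} if $\psi_c$ is injective and, for all $\alpha\in\T^R$,
\[
Q_{F'}(\psi_c\alpha,U')\le D\implies Q_F(\psi\alpha,U)\le D^{6M^2}.
\]

\begin{lemma}\label{lem:good}
There are exponents $A,\delta$ such that $\bP(c\text{ is not good})\ll(CD)^{AR}D^{-\delta n}$.
\end{lemma}
\begin{proof}
We may assume that $D$ is large. Put $D_1=D^{5M^2}$. We first show that, for any $\xi$ and $X$ with $Q_F(\xi,X)\ge D_1$,
\begin{equation}\label{onepoint}
\bP\big(Q_{F'}(\Tr_{F/F'}(c\xi),X)\le D^{M+2}\big)\ll D^{-\delta n}.
\end{equation}
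Suppose that the values of $c$ in this event contain an $F'$-basis $(c_i)$ of $F$, with denominators $q_i$. Put $\Delta=\det(\Tr_{F/F'}(c_ic_j))$. Then $\Delta\xi=\sum_ic_i^*\Tr_{F/F'}(c_i\xi)$, where $c_i^*\in\OO_F$ and $|\Delta|,|c_i^*|\ll D^{2M^2}$. The denominator $\Delta\prod q_i$ shows that $Q_F(\xi,X)\ll D^{4M^2}$, a contradiction. So these values lie in a proper $F'$-subspace. That subspace then contains $u$, and Corollary \ref{cor:subspace} gives \eqref{onepoint}.

Call $(\alpha,X)$ a \emph{witness} for $c$ if
\[
D_1\le Q_F(\psi\alpha,X)\le2D_1\quad\text{and}\quad Q_{F'}(\psi_c\alpha,X)\le D.
\]
Fix $X$, and take a maximal $(CX)^{-1}$-separated set of points satisfying the first condition. It has $\ll(C^2D_1^6)^R$ elements by Lemma \ref{lem:measure}. If $(\alpha,X)$ is a witness, then by \eqref{Qprop} the nearest of these points $\alpha_0$ has $Q_{F'}(\psi_c\alpha_0,X)\le D^{M+2}$. By \eqref{onepoint}, the probability that $c$ has a witness with this $X$ is $\ll(C^2D_1^6)^RD^{-\delta n}$. It remains to give every value of $c$ which is not good a witness, with $X$ in a fixed set of $O(\log(CD))$ numbers.

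Suppose first that $\psi_c\alpha_1=0$ with $\alpha_1\in\Z^R\setminus\{0\}$. The second condition holds on the whole line $\R\alpha_1$. For large enough $X$, Lemma \ref{lem:measure} applied to this line shows that $Q_F(\psi\alpha,X)>D_1$ somewhere on it. This function is continuous and equals $1$ at the origin, so there is a witness. One $X$ serves for all of the finitely many values of $c$.

Suppose next that $\psi_c$ is injective and that $\alpha$ violates the implication. Then $Q_F(\psi\alpha,U')>D_1$. By \eqref{Qprop}, $(\alpha,X)$ is a witness for some $X=2^{-i}U'\ge1$. Let $q'$ be a denominator for $Q_{F'}(\psi_c\alpha,U')$. Apply Cramer's rule to a non-zero $R\times R$ minor $q_0\in\Z$ of the integer matrix of $q'\psi_c$. This gives
\[
q_0\psi\alpha=a_0+\beta_0,\qquad a_0\in\OO_F^\vee,\quad |q_0|\le N,\quad|\beta_0|\le N/U'.
\]
Here $N=(CD)^{O(1)}$ is independent of $c$ and $\alpha$, and we may take $N\ge2D_1$.

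Only $O(\log N)$ of the numbers $2^{-i}U'\geq 1$ lie outside $[N^3,U'/N^2]$, so suppose that $X$ lies inside. Write $q\psi\alpha=a+\beta$ with $\max(|q|,X|\beta|)=Q_F(\psi\alpha,X)\le N$. Then $q_0\beta-q\beta_0$ lies in $\OO_F^\vee$ and has modulus at most $2/N$, so it vanishes. Hence $|\beta|\le N^2/U'$, which gives $Q_F(\psi\alpha,U'/N^2)\le|q|\le Q_F(\psi\alpha,X)$. By monotonicity equality holds, so $(\alpha,U'/N^2)$ is also a witness.
\end{proof}

\subsection{The minor arcs}

\begin{proposition}\label{prop:minor}
There are exponents $A,\delta$ such that the following holds whenever $R\le n/A$. Let $u$ be a product in $F$ of size $U$ and spread $D$. Then there is an event $\cE$, determined by the variables of $u$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item On $\cE$, the map $\Tr_{F/F'}(u\psi)$ is not injective for some large $F'\subset F$.
\item $\bP(\cE)\ll C^{AR}D^{-\delta n}$.
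\item For $1\le P\le D$, the function $\Theta(\alpha)=\bE\big[(1-1_\cE)\,\be_F(u\psi\alpha)\big]$ satisfies
\[
\int_{Q_F(\psi\alpha,U)\ge P}|\Theta(\alpha)|\,d\alpha\ll C^{AR}P^{-\delta n}U^{-R}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Q(\alpha)=Q_F(\psi\alpha,U)$. Apply Proposition \ref{prop:weyl} with $\theta=1/(6M^2)$, and sum over dyadic ranges using Lemma \ref{lem:measure}. If $R/n$ is small enough in terms of $M$, we get an exponent $\delta_0$ with
\begin{equation}\label{near}
\int_{P\le Q(\alpha)\le D^{6M^2}}|\widehat u(\psi\alpha)|\,d\alpha\ll C^RP^{-\delta_0n}U^{-R}.
\end{equation}
If $D^{M+1}\ge U$, take $\cE=\emptyset$. Then (iii) follows from \eqref{near} and the bound $Q(\alpha)\ll U$, the case of bounded $U$ being trivial. This covers every $F$ with no proper large subfield.

We proceed by descending induction on $[E:F]\le M$, assuming $D^{M+1}<U$. Some part of $u$ outside a large subfield has size $D$. So we may choose $F'$ minimal among the large fields $F'\subsetneq F$ for which the part $c$ outside $F'$ has size at most $D^{[F:F']}$. Write $u=cu'$. Then $u'$ has size $U'\ge U/D^M\ge D$. For large $F''\subsetneq F'$, minimality shows that the part of $u'$ outside $F''$ has size at least $D^{[F:F'']-[F:F']}\ge D$. Thus $u'$ is a product in $F'$ of spread at least $D$.

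When $\psi_c$ is injective, the induction hypothesis for $u'$ and $\psi_c$ gives an event $\cE_c$ and a function $\Theta_c$. Otherwise let $\cE_c$ be the certain event and let $\Theta_c=0$. Define $\cE$ to be $\cE_c$ conditionally on $c$, so that $\Theta=\bE\,\Theta_c$. Property (i) follows from transitivity of the trace.

By Lemma \ref{lem:good} and the induction hypothesis, there are exponents $A',\delta'$ for which the number $\Delta=(CD)^{A'R}D^{-\delta'n}$ satisfies
\begin{equation}\label{far}
(CD^{36M^2})^R\,\bP(\cE)\ll\Delta,\qquad \bE\int_{Q(\alpha)>D^{6M^2}}|\Theta_c(\alpha)|\,d\alpha\ll\Delta U^{-R}.
\end{equation}
To see the second bound, note that for good $c$ the domain lies in $\{Q_{F'}(\psi_c\alpha,U')>D\}$, so we may use (iii) with $P=D$. For the other $c$ we use (iii) with $P=1$, and the saving comes from Lemma \ref{lem:good}.

On the set $Q(\alpha)\le D^{6M^2}$ we use $\Theta(\alpha)=\widehat u(\psi\alpha)+O(\bP(\cE))$. By Lemma \ref{lem:measure}, \eqref{near} and \eqref{far}, the integral in (iii) is $\ll(C^RP^{-\delta_0n}+\Delta)U^{-R}$. If $A'R\le\delta'n/2$, then $\Delta\le C^{A'R}D^{-\delta'n/2}$, which gives (ii) and (iii). The induction has at most $M$ steps, so the final exponents depend only on $M$.
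\end{proof}

\section{Weak Campana points}

In this section we prove Theorem \ref{main} with
\[
C(m,e)=2m(m+1)(A+1),
\]
where $A$ is the exponent of Proposition \ref{prop:minor}. Put $R=rn_K$. The hypothesis on $d$ becomes
\begin{equation}\label{range}
(A+1)R\le\frac{n_L}{2m(m+1)}.
\end{equation}
Fix an isomorphism $\psi_0:\Z^R\to V^\perp\cap\OO_L^\vee$. Define $\pi:L\to\Q^R$ by $\alpha\cdot\pi(x)=\Tr_{L/\Q}(x\psi_0\alpha)$. Then $\ker\pi=V$ and $\pi(\OO_L)\subset\Z^R$.

From now on $\cA=\prod_{j=1}^bF_j$ and $\lambda(y)=\prod_{j=1}^b\lambda_j(y_j)$. Positive real numbers act on archimedean components only. For $\bY\in\R_{>0}^b$ put $y/\bY=(y_j/Y_j)_j$ and $U=\prod Y_j^{k_j}$. By \eqref{normid}, $\prod Y_j^{n_j}=U^{n_L/m}$.

For $\gamma\in\OO_L\setminus\{0\}$, let $\cY_\gamma$ be the $\Q$-variety of invertible $y$ with $\pi(\gamma\lambda(y))=0$. Let $\mathcal S_\gamma$ be the set of $y\in\cY_\gamma(\Q)\cap\OO_\cA$ with $[\gamma\lambda(y)]\notin\cZ$.

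\subsection{Counting in boxes}

\begin{lemma}\label{lem:upper}
Let $\mathcal K\subset\cA_\infty^*$ be compact, and let $\fb\subset\OO_\cA$ be an ideal of finite index. Then, uniformly in $\gamma$, $\fb$ and $\bY$,
\[
\#\{y\in\mathcal S_\gamma\cap\fb:y/\bY\in\mathcal K\}\ll_{\mathcal K}|\gamma|^{AR}(\fN\fb)^{-3/4}U^{n_L/m-R}.
\]
\end{lemma}
\begin{proof}
First let $\fb=\OO_\cA$. The set is empty unless every $Y_j\gg1$, so after enlarging $\mathcal K$ we may assume $Y_j\ge1$. The case $R=0$ is then clear. Otherwise majorise the indicator of $\mathcal K$ by a product of smooth weights, so that $u=\lambda(y)$ is a product in $L$. Apply Proposition \ref{prop:minor} with $\psi=\gamma\psi_0$ and $P=1$. By \eqref{degenerate}, no element of $\mathcal S_\gamma$ lies in $\cE$. So the count is $\ll U^{n_L/m}\int\Theta\ll|\gamma|^{AR}U^{n_L/m-R}$.

In general write $\fb=\prod\fb_j$, and choose $z_j\in\fb_j$ with all conjugates of modulus $\asymp Z_j=(\fN\fb_j)^{1/n_j}$. There is a fixed integer $h\geq 1$ with $h\fb\subset z\OO_\cA$. The element $hy/z$ lies in $\mathcal S_{\gamma\lambda(z)}$ and has scales $Y_j/Z_j$. Also $|\lambda(z)|\asymp\prod Z_j^{k_j}=(\fN\fb)^{m/n_L}$. The first case gives the result, since $(A+1)Rm/n_L\le1/4$ by \eqref{range}.
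\end{proof}

Normalise Haar measures so that $\OO_\cA$ has covolume $1$ in $\cA_\infty$ and $\OO_{\cA,p}=\OO_\cA\otimes\Z_p$ has volume $1$. Since $\lambda_1(y_1)=y_1^m$, the map $\lambda$ is a submersion on invertible elements. So $\cY_\gamma$ is smooth, and for each $p\le\infty$ the equations $\pi(\gamma\lambda(y))=0$ define a Leray measure $\tau_{\gamma,p}$ on $\cY_\gamma(\Q_p)$, which has full support. For a compact open set $\Omega_p\subset\OO_{\cA,p}$, put
\[
\fS_{\gamma,p}(\Omega_p)=\lim_{i\to\infty}p^{iR}\vol\{y\in\Omega_p:\pi(\gamma\lambda(y))\equiv0\bmod p^i\}.
\]
If $\Omega_p$ consists of invertible elements of $\cA\otimes\Q_p$, this equals $\tau_{\gamma,p}(\Omega_p)$.

\begin{proposition}\label{prop:equi}
Fix $\gamma$ and $\Omega=\prod_p\Omega_p$, where $\Omega_p=\OO_{\cA,p}$ for almost all $p$. The limits $\fS_{\gamma,p}(\Omega_p)$ exist, and their product converges absolutely. For $\phi\in C_c(\cA_\infty^*)$, as $\min Y_j\to\infty$,
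\[
U^{R-n_L/m}\sum_{y\in\mathcal S_\gamma\cap\Omega}\phi(y/\bY)\longrightarrow\tau_{\gamma,\infty}(\phi)\prod_p\fS_{\gamma,p}(\Omega_p).
\]
\end{proposition}
\begin{proof}
For $R=0$ the left-hand side is a Riemann sum, so let $R\ge1$. We may assume that $\Omega$ is a single residue class modulo an integer. First let $\phi$ be a product of non-zero, non-negative smooth functions of the $y_j$. These weights make $u=\lambda(y)$ a product in $L$. Its spread is at least $Y_1^m$, which tends to infinity. Take $\cE$ from Proposition \ref{prop:minor} with $\psi=\gamma\psi_0$, so that $\bP(\cE)\to0$. Put
\[
\Theta^*(\alpha)=U^{-n_L/m}\sum_{y\in\OO_\cA\cap\Omega,\ y\notin\cE}\phi(y/\bY)\,\be\big(\alpha\cdot\pi(\gamma\lambda(y))\big).
\]
This is a bounded multiple of $\Theta$. For fixed $\rho\in(\Q/\Z)^R$ and $\beta\in\R^R$, Riemann sums give $\Theta^*(\rho+\beta/U)\to\mathfrak s(\rho)\mathfrak i(\beta)$, where
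\[
\mathfrak s(\rho)=\int_\Omega\be\big(\rho\cdot\pi(\gamma\lambda(y))\big)dy,\qquad
\mathfrak i(\beta)=\int_{\cA_\infty}\phi(y)\,\be\big(\beta\cdot\pi(\gamma\lambda(y))\big)dy.
\]
Fatou's lemma and Proposition \ref{prop:minor}(iii) with $P=1$ show that $\sum|\mathfrak s|\cdot\int|\mathfrak i|$ is finite. As $\mathfrak i$ is continuous and $\mathfrak i(0)>0$, the series $\sum\mathfrak s(\rho)$ converges absolutely.

Fix $P$, and apply Cramer's rule to the finitely many maps $q\psi$ with $0<|q|<P$. For $N=i!$ with $i$ large enough, the set $\{Q_L(\psi\alpha,U)<P\}$ lies in the union of the balls of radius $N/U$ about the points of $N^{-1}\Z^R/\Z^R$. Once the spread exceeds $P$, the rest of $\T^R$ contributes $\ll P^{-\delta n}$ to $U^R\int\Theta^*$. Letting $\min Y_j$, $i$ and $P$ tend to infinity in this order gives
\[
U^R\int_{\T^R}\Theta^*\longrightarrow\sum_\rho\mathfrak s(\rho)\int\mathfrak i(\beta)\,d\beta=\tau_{\gamma,\infty}(\phi)\prod_p\fS_{\gamma,p}(\Omega_p).
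\]
The last equality follows from Fourier inversion and the Chinese remainder theorem.

The left-hand side counts the solutions outside $\cE$, which include $\mathcal S_\gamma$. Hence every vague limit point of the measures in the proposition is at most the claimed limit. Let $f$ be the form of Lemma \ref{lem:Z}. The set $\{y\in\cY_\gamma(\R):f(\gamma\lambda(y))=0\}$ is closed and invariant under $\R_{>0}^b$. It is $\tau_{\gamma,\infty}$-null because $\gamma\lambda:\cY_\gamma\to V$ is a submersion. If the support of $\phi$ avoids it, then all the solutions counted lie in $\mathcal S_\gamma$. So every limit point agrees with the claimed limit outside this null set, and therefore everywhere.
\end{proof}

\subsection{The sieve}
Choose a finite set $\Sigma$ of places of $\Q$ containing those below $S$ and those ramified in $E$. Enlarge it so that the rings of $\Sigma$-integers of $K$ and of all the $F_j$ are principal. Enlarge it further so that, at every place $v$ of $K$ outside $\Sigma$, we have $H_v=\max|x_i|_v$, the form $N_{\om}$ is primitive, and $\om$ extends to a basis of $\OO_L\otimes_{\OO_K}\OO_v$.

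Let $\mathcal C$ be the set of non-zero $\gamma\in\OO_L$ such that, for every prime $\fp$ of $K$ outside $\Sigma$, we have $\fp\nmid\gamma$ and $v_\fp(N_{L/K}\gamma)$ is $0$ or at least $m+1$. For $\gamma\in\mathcal C$ and $p\notin\Sigma$, let $\Omega_{\gamma,p}$ be the set of $y\in\OO_{\cA,p}$ such that, for all $\fp\mid p$, the valuation $v_\fp(N_{\cA/K}y)$ is at most $1$, and is $0$ if $\fp\mid N_{L/K}\gamma$. Put
\[
\mathcal S_\gamma^\flat=\mathcal S_\gamma\cap\bigcap_{p\notin\Sigma}\Omega_{\gamma,p},\qquad
\fS_\gamma=\prod_{p\notin\Sigma}\fS_{\gamma,p}(\Omega_{\gamma,p}).
\]
Let $\tau_\gamma=\prod_{p\in\Sigma}\tau_{\gamma,p}$, a measure on $\cY_{\gamma,\Sigma}=\prod_{p\in\Sigma}\cY_\gamma(\Q_p)$.

\begin{corollary}\label{cor:sieve}
Fix $\gamma\in\mathcal C$, and let $\phi\in C_c(\cY_{\gamma,\Sigma})$ be supported on points with integral non-archimedean components. As $\min Y_j\to\infty$,
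\[
U^{R-n_L/m}\sum_{y\in\mathcal S_\gamma^\flat}\phi(y/\bY)\longrightarrow\fS_\gamma\tau_\gamma(\phi).
\]
If $\cY_\gamma(\Q)\cap\OO_\cA$ contains a $\Sigma$-unit, then $\fS_\gamma>0$.
\end{corollary}
\begin{proof}
By uniform approximation, Proposition \ref{prop:equi} gives the limit when the conditions $\Omega_{\gamma,p}$ are imposed only for $p\le P$. For large $p$, an integral element outside $\Omega_{\gamma,p}$ lies in one of $O(1)$ ideals of norm at least $p^2$. By Lemma \ref{lem:upper}, these elements contribute $\ll_{\gamma,\phi}p^{-3/2}$. Letting $P\to\infty$ gives the first claim.

A point as in the second claim makes every local factor non-zero. Applying Proposition \ref{prop:equi} to the complement of $\Omega_{\gamma,p}$, the bound just used gives
\[
1-\fS_{\gamma,p}(\Omega_{\gamma,p})/\fS_{\gamma,p}(\OO_{\cA,p})\ll_\gamma p^{-3/2}.
\]
Hence the product $\fS_\gamma$ is positive.
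\end{proof}

\subsection{The leading constant}
We use two continuous substitutes for fundamental domains. By the $\Sigma$-unit theorem, $\OO_{\cA,\Sigma}^*\times\R_{>0}^b$ is closed and cocompact in $\prod_{p\in\Sigma}(\cA\otimes\Q_p)^*$. So there is a continuous, compactly supported function $\varphi\ge0$ on the latter group with
\[
\sum_{\epsilon\in\OO_{\cA,\Sigma}^*}\int_{\R_{>0}^b}\varphi(\epsilon y/\bY)\,d^\times\bY=1\quad\text{for all }y,\qquad d^\times\bY=\prod_j\frac{dY_j}{Y_j}.
\]
After a translation, its support has integral non-archimedean components.

Similarly, choose a continuous function $\vartheta\ge0$ on $\prod_{v\mid\Sigma}(V_v\setminus\{0\})$ which is invariant under $\R_{>0}$ and has compact support modulo $\R_{>0}$. We require that $\sum_{\epsilon\in\OO_{K,\Sigma}^*}\vartheta(\epsilon x)$ is the indicator of the weak Campana conditions at the places $v\mid\Sigma$, $v\notin S$. This is possible because these conditions are open and closed. After rescaling $\vartheta$, the element $x/\lambda(y)$ has integral non-archimedean components whenever $\vartheta(x)\varphi(y)\ne0$.

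Put $H_\Sigma=\prod_{v\mid\Sigma}H_v$ and $a=d/m-r$, so that $n_L/m-R=an_K$. Define
\begin{equation}\label{const}
c(\om,m,S,H)=\frac{1}{a\,(b-1)!\,n_K^b\prod_jk_j}\sum_{\gamma\in\mathcal C}\fS_\gamma\int_{\cY_{\gamma,\Sigma}}\frac{\varphi(y)\,\vartheta(\gamma\lambda(y))}{H_\Sigma(\gamma\lambda(y))^a}\,d\tau_\gamma(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $\cZ$ are Lemma \ref{lem:Z}. Every point of $\PP(V)(K)$ has a representative $x$ which is primitive outside $\Sigma$. It is unique up to $\OO_{K,\Sigma}^*$, and $H([x])=H_\Sigma(x)$.

Apply Lemma \ref{lem:ideals} at the primes where $N_{L/K}x$ has valuation exactly $m$. It shows that $[x]$ is weak Campana outside $\Sigma$ if and only if $x=\gamma\lambda(y)$, where $\gamma$ and $y$ are $\Sigma$-integral and satisfy the conditions outside $\Sigma$ which define $\mathcal C$ and $\Omega_{\gamma,p}$. Here $y$ is unique up to $\OO_{\cA,\Sigma}^*$, and $x$ and $y$ determine $\gamma$.

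Let $f\in C_c(\R_{>0})$, and put $\Phi(x)=\vartheta(x)f(H_\Sigma(x))$, which has compact support. Put $X=B^{1/n_K}$ and $t=U/X$. Summing over the weak Campana points outside $\cZ$, we obtain
\begin{equation}\label{unfold}
\sum_{[x]}f\Big(\frac{H([x])}B\Big)=\sum_{\gamma\in\mathcal C}\int_{\R_{>0}^b}\sum_{y\in\mathcal S_\gamma^\flat}\varphi(y/\bY)\,\Phi\big(t\gamma\lambda(y/\bY)\big)\,d^\times\bY.
\end{equation}
The integrand vanishes unless $t\asymp|\gamma|^{-1}$ and all $Y_j\gg1$. This region has measure $\ll(\log X)^{b-1}$. By Lemma \ref{lem:upper}, the term for $\gamma$ is
\[
\ll|\gamma|^{(A+1)R-n_L/m}B^a(\log B)^{b-1}.
\]
For $\gamma\in\mathcal C$, the integer $N_{L/\Q}\gamma$ is $(m+1)$-full outside $\Sigma$. Hence $\mathcal C$ has $\ll T^{n_L/(m+1)+\eps}$ elements with $|\gamma|\le T$. By \eqref{range} the bounds above are summable over $\gamma$, so we may pass to the limit term by term.

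Fix $\gamma$. With respect to $dt/t$, the slice on which $U=tX$ and all $Y_j\gg1$ has measure asymptotic to
\[
\frac{(\log X)^{b-1}}{(b-1)!\prod_jk_j}.
\]
The part on which $\min Y_j$ is bounded has smaller order. We apply Corollary \ref{cor:sieve} for each $t$, with Lemma \ref{lem:upper} providing domination. We also use
\[
\int_0^\infty t^{an_K}f(t^{n_K}h)\frac{dt}t=\frac{1}{n_Kh^a}\int_0^\infty f(s)s^{a-1}ds.
\]
It follows that the series \eqref{const} converges, and that \eqref{unfold} equals
\[
\Big(c(\om,m,S,H)\,a\int_0^\infty f(s)s^{a-1}ds+o(1)\Big)B^a(\log B)^{b-1}.
\]
Approximating the indicator of $(\frac12,1]$ from above and below, and summing over dyadic ranges, gives the asymptotic formula.

If there is no weak Campana point, the constant is zero. Suppose that $[x_0]$ is one. The asymptotic formula shows that the constant does not depend on $\Sigma$, so we may assume that $x_0$ is a $\Sigma$-unit. After multiplying by an element of $\OO_{K,\Sigma}^*$, we have $\vartheta(x_0)>0$. Choose a $\Sigma$-unit $y_0$ and a vector $\bY$ with $\varphi(y_0/\bY)>0$, and put $\gamma=x_0/\lambda(y_0)\in\mathcal C$. Then $\fS_\gamma>0$ by Corollary \ref{cor:sieve}. The integrand in \eqref{const} is positive at $y_0/\bY\in\cY_{\gamma,\Sigma}$, so the term for $\gamma$ is positive. All other terms are non-negative.
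\end{proof}

\section{Comparison to the Manin-type conjecture}\label{sec:comp}

\subsection{The exponents}
The log anticanonical class of our orbifold is $d/m-r$ times the hyperplane class, so the orbifold is log Fano exactly when $d>mr$. If the $d$ geometric components of $Z(N_{\om})$ have normal crossings, then the powers of $B$ and $\log B$ in Theorem \ref{main} are those predicted by Moerman \cite[Conj.~1.4, Thm.~1.7]{Moe1}. The theorem needs no such assumption on $V$. We have not compared \eqref{const} with the conjectural leading constant.

\subsection{Accumulating subspaces}
Subfields explain both the exceptional set and the shape of the hypothesis on $d$.

\begin{proposition}
Let $L/K$ be Galois, and let $S$ be sufficiently large in terms of $L$ and $\om$.
\begin{enumerate}[label=(\roman*)]
\item If $r=1$, $\gcd(d,m)>1$ and $d$ is not prime, then $\cZ$ contains $\gg B^{d/m}$ weak Campana points of height at most $B$.
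\item Let $L/K$ be cyclic of degree $d=(m+1)^t$ with $t\ge2$, and let $V$ contain the subfield $F$ of index $m+1$. Suppose that $\frac{d}{m(m+1)}<r<\frac dm$. Then the orbifold is log Fano and $\cZ$ is empty, but $N(B)\gg B^{d/(m+1)}$ and $\frac d{m+1}>\frac dm-r$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Schanuel's theorem \cite{Sch} that, for $k\ge2$, the space $\PP^{k-1}(K)$ has $\asymp B^k$ points of height at most $B$.

For (i), choose a subfield $F$ of prime index $\ell\mid m$. Write $V^\perp=K\beta$, and choose $\gamma\ne0$ with $\Tr_{L/F}(\beta\gamma)=0$. Then $\gamma F\subset V$, and its points lie in $\cZ$. Let $y\in F^*$ and $v\notin S$, and scale $y$ to be primitive at $v$. Since $S$ is large, $v$ is unramified and $\gamma$ is a unit at $v$. So $\gamma y^{m/\ell}$ is primitive at $v$, and its norm is a unit times $N_{F/K}(y)^m$. Thus $[\gamma y^{m/\ell}]$ is a weak Campana point. The map $[y]\mapsto[\gamma y^{m/\ell}]$ has bounded fibres and is given by forms of degree $m/\ell$. This produces $\gg(B^{\ell/m})^{d/\ell}$ points.

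For (ii), we have $\gcd(d,m)=1$. Every point of $\PP(F)(K)$ is a weak Campana point, because $N_{L/K}(y)=N_{F/K}(y)^{m+1}$ for $y\in F$.
\end{proof}

Letting $t\to\infty$ in (ii) shows that any admissible value of $C(m,1)$ is at least $m(m+1)$. Neither example contradicts Moerman's conjecture, which permits the removal of a thin set. We leave open whether a larger exceptional set gives the asymptotic for all $d>mr$, and whether $C(m,e)$ can be taken independent of $e$.

\end{document}
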